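\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\+}{\nobreakdash-}
\renewcommand{\:}{\colon}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\st}{\star}
\newcommand{\bu}{\bullet}

\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\Com}{{\mathsf C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\boL}{{\mathbb L}}
\newcommand{\boR}{{\mathbb R}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hot}{\mathsf{Hot}}
\DeclareMathOperator{\Acycl}{\mathsf{Acycl}}
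\DeclareMathOperator{\Add}{\mathsf{Add}}

\newcommand{\bb}{{\mathsf{b}}}
\newcommand{\co}{{\mathsf{co}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\proj}{{\mathsf{proj}}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\id}{{\mathrm{id}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the tilting-cotilting correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 By a theorem of Positselski and \v S\v tov\'\i\v cek, complete,
cocomplete abelian categories with an injective cogenerator and a big
$n$\+tilting object correspond bijectively to those with a projective
generator and a big $n$\+cotilting object, and corresponding categories
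have equivalent conventional and absolute derived categories.
 We give a short proof of this theorem.
 The derived equivalence is established first, for bounded above
complexes, where it comes down to projective resolutions.
 A count of degrees then bounds the injective dimension of
the cotilting object, and the tilting t\+structure is obtained
at the end by transport of structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

 A tilting module over a finite-dimensional algebra turns the injective
cogenerator into a cotilting module over the endomorphism
algebra~\cite{BB,Miy}, and it makes the two algebras derived
equivalent~\cite{Hap,CPS}.
 Parts of this statement were extended to infinitely generated objects
in~\cite{St,PV,NSZ,FMS}, and Positselski and
\v S\v tov\'\i\v cek~\cite{PS} found the following symmetric form of it.

 Let $\A$ be a complete, cocomplete abelian category with an injective
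cogenerator $W$ and a big $n$\+tilting object~$T$.
 Then $T$ determines a t\+structure on the derived category of~$\A$.
 Its heart $\B$ is complete and cocomplete, and in this heart $T$ is
a projective generator and $W$ is a big $n$\+cotilting object.
 The dual construction leads back from $\B$ to $\A$, and the two
constructions are mutually inverse
\cite[Theorems~4.10 and~4.11, Corollary~4.12]{PS}.
 Moreover, $\D^\st(\A)\simeq\D^\st(\B)$ for all the conventional and
absolute derived categories, and also for the coderived or
contraderived ones when these are defined on both sides
\cite[Corollary~5.6]{PS}.
 Our purpose is to prove all these assertions, under the same
hypotheses, by a considerably shorter argument.

\medskip

 To see what is saved, recall how the proof in~\cite{PS} proceeds.
 It begins with the t\+structure, whose truncations are built by
attaching copies of $T$ infinitely many times and passing to
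a homotopy colimit.
 Next, the Ext groups of the heart are compared with morphisms in
$\D^\bb(\A)$.
 The generation axiom for $W$ concerns the unbounded derived category
of $\B$, about which nothing is known at that stage; so it is verified
through a separate characterization of cotilting objects, in terms of
either bounded t\+structures or approximation sequences.
 The equivalence of absolute derived categories rests on a further
induction on the resolution dimension, for the details of which
the reader is sent to other papers.

 We reverse the order.
 We define $\B$ as the category of finitely presented functors on
$\Add(T)$, and let $\Psi\:\A\rarrow\B$ be the restricted Yoneda functor.
 The generation axiom for $T$ says exactly that $\boR\Psi$ kills no
nonzero object.
 So projective resolutions in $\B$ lift to resolutions in $\A$, and
$$
 \D^-(\A)\simeq\Hot^-(\Add(T))\simeq\D^-(\B).
$$
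 The main observation is that this easy equivalence already contains
the one finiteness statement we need.
 Since $\boR\Psi$ raises cohomological degrees by at most~$n$, its
inverse lowers them by at most~$n$; and this means that $\Psi(W)$ has
injective dimension at most~$n$ (Proposition~\ref{bound-prop}).
 The other derived equivalences follow (Theorem~\ref{derived-thm}).
 Once they are available, the two t\+structures, the generation axiom
for the cotilting object, and the bijection can be read off
in a few lines (Section~\ref{correspondence-secn}).

 Passing from one kind of derived category to another requires
the invariance of derived categories under restriction to a coresolving
subcategory of finite coresolution dimension.
 We prove this in full in Section~\ref{coresolving-secn}.
 In place of the induction used in~\cite[Section~A.5]{Pcosh}
and~\cite[Theorem~5.5]{PS}, we deduce the absolute, coderived, and
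contraderived cases from the classical bounded case, applied to
the abelian category of complexes.
 The only results that we use without proof are textbook facts about
derived categories and Freyd's theorem on finitely presented functors.

\medskip

 Most of the ingredients have predecessors.
 Comparing two derived categories through complexes over the additive
closure of $T$ is the method of Happel~\cite{Hap} and
Rickard~\cite{Ric}.
 Our construction of $\B$ and $\Psi$ is the one
in~\cite[Section~1]{PSinfty}, where homological dimensions may be
infinite and the conventional derived categories need not be equivalent.
 The closest treatment is that of Sauter~\cite{Sau}, who works with
the same functor and obtains a bounded derived equivalence under
additional hypotheses, for instance for abelian categories with enough
projective objects; our category $\A$ need not have these.
 Comparing the unbounded derived categories through the tilting class
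goes back to~\cite{St} and~\cite{FMS}, the latter paper taking
the t\+structure of~\cite{NSZ} as its input.
 Constructions of such hearts from an exact category alone are
studied in~\cite{Fio,LLS}.
 Finally, the passage through the bounded derived category of
the category of complexes is due to
Positselski~\cite[Appendix~A]{Pps}, who used it to construct derived
functors and showed that the absolute derived category is a Verdier
quotient of it.
 We do not need that theorem, only a closure argument of the kind found
in~\cite[Proposition~8.12]{PSdg}.

\section{Coresolving Subcategories} \label{coresolving-secn}

 In this section we fix the notation for derived categories and show
that they do not change when an abelian category is replaced by
a suitable subcategory.
 No tilting is involved yet.
 As in~\cite{PS}, morphisms between two objects of a derived category
are not assumed in advance to form a set.

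 We call $\bb$, $+$, $-$, $\varnothing$ the \emph{conventional} symbols
and $\abs+$, $\abs-$, $\abs$ the \emph{absolute} symbols; there are
two further symbols, $\co$ and~$\ctr$.
 Given an exact category $\E$ and a symbol~$\st$, let $\Com^\st(\E)$
be the category of those complexes over $\E$ which are bounded if
$\st=\bb$, bounded below if $\st$ is $+$ or $\abs+$, bounded above if
$\st$ is $-$ or $\abs-$, and arbitrary otherwise.
 We give it the termwise exact structure and write $\Hot^\st(\E)$ for
its homotopy category.
 Then $\D^\st(\E)=\Hot^\st(\E)/\Acycl^\st(\E)$, where $\Acycl^\st(\E)$
is the smallest thick subcategory which
\begin{itemize}
\item contains the exact complexes, if $\st$ is conventional;
\item contains the totalizations of short exact sequences in
$\Com^\st(\E)$, if $\st$ is absolute;
\item contains these totalizations and is closed under coproducts
(resp., products), if $\st=\co$ (resp., $\ctr$).
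 Here $\E$ must have exact coproducts (resp., products).
\end{itemize}

 The totalizations of short exact sequences are exact complexes, so
they lie in $\Acycl^\st(\E)$ for every symbol.
 A bounded exact complex is, up to homotopy equivalence, an iterated
cone of shifted short exact sequences.
 Hence the triangulated functor of totalization
$\Hot^\bb(\Com^\st(\E))\rarrow\Hot^\st(\E)$ sends exact complexes into
$\Acycl^\st(\E)$, and induces a triangulated functor
\begin{equation} \label{tot-eqn}
 \Tot\:\D^\bb(\Com^\st(\E))\rarrow\D^\st(\E).
\end{equation}

 Let $\N$ be a thick subcategory of a triangulated category~$\K$.
 The objects vanishing in $\K/\N$ are precisely those of $\N$, and
the following two facts are standard~\cite[Chapter~10]{KS}.
\begin{enumerate}
\item[(L1)] Let $\K'\subset\K$ be a full triangulated subcategory.
 If every object of $\K$ has a morphism into an object of $\K'$ with
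cone in $\N$, then $\K'/(\K'\cap\N)\rarrow\K/\N$ is an equivalence.
\item[(L2)] If $\Hom_\K(U,N)=0$ for all $N\in\N$, then
$\Hom_\K(U,X)\rarrow\Hom_{\K/\N}(U,X)$ is bijective for all $X\in\K$.
\end{enumerate}

 Fix an integer $n\ge0$.
 We say that a full additive subcategory $\E$ of an abelian category
$\A$ is \emph{$n$\+coresolving} if
\begin{enumerate}
\item[(a)] $\E$ is closed under extensions (and so is an exact
category);
\item[(b)] every object of $\A$ embeds into an object of~$\E$;
\item[(c)] whenever $E_n\rarrow\dotsb\rarrow E_1\rarrow M\rarrow0$ is
exact in $\A$ and all $E_j$ lie in $\E$, so does~$M$.
\end{enumerate}
 For $n=0$, condition~(c) means that $\E=\A$.
 The dual notion is that of an \emph{$n$\+resolving} subcategory.
 By~(b) and~(c), every $M\in\A$ has a \emph{coresolution} $E^\bu$,
by which we mean an exact sequence
$$
 0\rarrow M\rarrow E^0\rarrow\dotsb\rarrow E^n\rarrow0,
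 \qquad E^j\in\E.
$$
 By~(c), a complex over $\E$ which is acyclic in $\A$ has its objects
of cocycles in $\E$, and is therefore exact in~$\E$.

\begin{lem} \label{perp-lem}
 Let\/ $\A$ be an abelian category with enough injective objects, and
let $T\in\A$ have projective dimension at most~$n$.
 Then the full subcategory
$$
 T^\perp=\{\,E\in\A\mid\Ext^i_\A(T,E)=0\text{ for all }i>0\,\}
$$
is $n$\+coresolving.
\end{lem}

\begin{proof}
 It is closed under extensions and contains the injective objects.
 In the situation of~(c), put $M_0=M$ and let $M_j$ be the kernel of
the morphism leaving~$E_j$.
 The exact sequences $0\rarrow M_j\rarrow E_j\rarrow M_{j-1}\rarrow0$
give $\Ext^i_\A(T,M)\cong\Ext^{i+n}_\A(T,M_n)=0$ for $i>0$.
\end{proof}

 The next statement is known (see~\cite[Section~13.2]{KS}
and~\cite[Section~A.5]{Pcosh}); what matters for us is that it admits
a short proof.

\begin{thm} \label{coresolving-thm}
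 Let\/ $\E$ be an $n$\+coresolving subcategory of an abelian
category\/~$\A$.
 Then\/ $\D^\st(\E)\rarrow\D^\st(\A)$ is a triangulated equivalence
for every conventional or absolute symbol\/~$\st$.
 This also holds for\/ $\st=\co$ (resp., $\ctr$) if\/ $\A$ has exact
coproducts (resp., products) and\/ $\E$ is closed under them.
\end{thm}

\begin{proof}
 Put $\cA=\Com^\st(\A)$ and $\cE=\Com^\st(\E)$; in this proof we denote
objects of $\cA$ by plain letters.
 The subcategory $\cE$ is $n$\+coresolving in the abelian
category~$\cA$.
 Indeed, (a) and~(c) are checked termwise.
 For~(b), given $X\in\cA$, choose monomorphisms
$\iota^i\:X^i\rarrow J^i$ with $J^i\in\E$, taking $J^i=0$ when $X^i=0$.
 Then the morphisms $(\iota^i,\iota^{i+1}d)$ embed $X$ into the complex
with the terms $J^i\oplus J^{i+1}$ and the differential
$(x,y)\mapsto(y,0)$.

 Thus every $X\in\cA$ has a coresolution $E^\bu$ by objects of $\cE$,
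and by~\eqref{tot-eqn} the cone of $X\rarrow\Tot(E^\bu)$ lies in
$\Acycl^\st(\A)$.
 Clearly, $\Acycl^\st(\E)\subset\Acycl^\st(\A)$.
 So, by~(L1), all we have to prove is the inclusion
\begin{equation} \label{acyclic-eqn}
 \Hot^\st(\E)\cap\Acycl^\st(\A)\subset\Acycl^\st(\E).
\end{equation}
 For conventional symbols this was observed just before
Lemma~\ref{perp-lem}.
 Hence the theorem holds for these symbols and all pairs $\E\subset\A$.

 Now let $\st$ be one of the other symbols.
 Apply the bounded case, which we have just proved, to the pair
$\cE\subset\cA$, and form the composition
$$
 R\:\cA\rarrow\D^\bb(\cA)\simeq\D^\bb(\cE)
 \overset{\Tot}\rarrow\D^\st(\E).
$$
 The functor $R$ is additive, sends short exact sequences to
distinguished triangles, and satisfies $R(X)\cong\Tot(E^\bu)$ for
\emph{every} coresolution $E^\bu$ of~$X$.
 In particular, $R(X)\cong X$ for $X\in\cE$.
 So~\eqref{acyclic-eqn} will follow once we show that the class
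$\N=\{X\in\cA\mid R(X)=0\}$ contains $\Acycl^\st(\A)$.
 Note that if two terms of a short exact sequence in $\cA$ lie in $\N$,
then so does the third.

 Write $CX=\cone(\id_X)$.
 The functor $C$ is exact, so it turns a coresolution of $X$ into
a coresolution of $CX$ by contractible complexes.
 The totalization of the latter is contractible; hence $CX\in\N$.
 Null-homotopic morphisms out of $X$ factor through $CX$, so $R$ factors
through $\Hot^\st(\A)$, and $\N$ is closed under isomorphisms and direct
summands in $\Hot^\st(\A)$.
 For a morphism $f\:X\rarrow Y$ in $\cA$, consider the exact sequence
$$
 0\rarrow Y\rarrow\cone(f)\rarrow X[1]\rarrow0.
$$
 With $f=\id_X$, it shows that $X\in\N$ if and only if $X[1]\in\N$.
 With $f$ arbitrary, it then shows that $\N$ is closed under cones.
 So $\N$ is a thick subcategory of $\Hot^\st(\A)$.
 The totalization of a short exact sequence
$0\rarrow X\rarrow Y\rarrow Z\rarrow0$ is an extension of a shift of
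$CZ$ by a shift of $CX$, and therefore lies in~$\N$.
 This settles the case of the absolute symbols.

 For $\st=\co$, let $X_\alpha\in\N$ be objects with
coresolutions~$E_\alpha^\bu$.
 By our assumptions, $\coprod_\alpha E_\alpha^\bu$ is a coresolution of
$\coprod_\alpha X_\alpha$.
 Its totalization $\coprod_\alpha\Tot(E_\alpha^\bu)$ is a coproduct of
objects of $\Acycl^\co(\E)$, so $\coprod_\alpha X_\alpha\in\N$.
 For $\st=\ctr$, replace coproducts by products.
\end{proof}

\section{Derived Equivalences} \label{derived-secn}

 In this section we construct the tilted category and compare its
derived categories with those of the original one.
 Let $\A$ be a complete, cocomplete abelian category with an injective
cogenerator~$W$.
 Coproducts in $\A$ are exact, because the faithful exact functor
$\Hom_\A({-},W)$ turns them into products of abelian groups.
 Following~\cite{PS}, we call $T\in\A$ a (\emph{big})
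\emph{$n$\+tilting} object if
\begin{enumerate}
\item[(i)] $\Ext_\A^i(T,{-})=0$ for $i>n$;
\item[(ii)] $\Ext_\A^i(T,T^{(I)})=0$ for $i>0$ and every copower
$T^{(I)}$ of~$T$;
\item[(iii)] an object $X^\bu\in\D(\A)$ is zero provided that
$\Hom_{\D(\A)}(T,X^\bu[i])=0$ for all $i\in\Z$.
\end{enumerate}
 Fix such an object, and let $\Add(T)\subset\A$ be the full subcategory
of direct summands of its copowers.

 For $M\in\A$, let $\Psi(M)$ be the restriction of the functor
$\Hom_\A({-},M)$ to $\Add(T)$.
 Define $\B$ as the category of \emph{finitely presented} functors from
$\Add(T)^\rop$ to abelian groups, i.~e., of the functors isomorphic to
$\coker\Psi(f)$ for a morphism $f$ in $\Add(T)$.
 Every morphism from an object of $\Add(T)$ to $M$ factors through
the natural morphism $T^{(\Hom_\A(T,M))}\rarrow M$.
 Passing to the kernel and iterating, we get a complex
\begin{equation} \label{resolution-eqn}
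 \dotsb\rarrow T_2\rarrow T_1\rarrow T_0\rarrow M\rarrow0,
 \qquad T_j\in\Add(T),
\end{equation}
which $\Psi$ takes to an exact sequence of functors.
 So $\Psi(M)\in\B$.
 When $M$ is the kernel of a morphism $f\:T'\rarrow T''$ in $\Add(T)$,
the composition $T_0\rarrow M\rarrow T'$ is a weak kernel of $f$ in
$\Add(T)$, i.~e., it has the factorization property of a kernel without
the uniqueness.
 By Freyd's theorem~\cite[Section~1]{Fr}, the finitely presented
contravariant functors on an additive category with weak kernels form
an abelian category, with kernels and cokernels computed objectwise.
 This applies to~$\B$.
 For $T'\in\Add(T)$, $Y\in\B$, and $M\in\A$, the Yoneda lemma gives
\begin{equation} \label{yoneda-eqn}
 \Hom_\B(\Psi(T'),Y)=Y(T'), \qquad
 \Hom_\B(\Psi(T'),\Psi(M))=\Hom_\A(T',M).
\end{equation}

\begin{lem} \label{B-lem}
 The category\/ $\B$ is complete and cocomplete, its products are exact,
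and $P=\Psi(T)$ is a projective generator.
 The functor\/ $\Psi\:\A\rarrow\B$ identifies\/ $\Add(T)$ with
the category\/ $\B_\proj$ of projective objects, and has a left
adjoint\/~$\Phi$.
\end{lem}

\begin{proof}
 By~\eqref{yoneda-eqn}, $\Psi$ embeds $\Add(T)$ fully faithfully into
$\B_\proj$.
 Every object of $\B$ is a quotient of some $\Psi(T')$ with
$T'\in\Add(T)$, and idempotents split in $\Add(T)$; so this embedding is
an equivalence.

 Products of abelian groups being exact, every functor $Y\in\B$ takes
coproducts in $\Add(T)$ to products.
 By~\eqref{yoneda-eqn}, this says that $\Psi\:\Add(T)\rarrow\B$
preserves coproducts.
 Hence $P$ is a generator, and any family of objects
$\coker\Psi(f_\alpha)$ has the coproduct
$\coker\Psi(\coprod_\alpha f_\alpha)$.
 The objectwise product of the same family is
$\coker\Psi(\prod_\alpha f_\alpha)$, which lies in $\B$ because
$\Psi(\A)\subset\B$.
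 So products in $\B$ exist and are exact.
 Finally, \eqref{yoneda-eqn} yields
$\Hom_\B(\coker\Psi(f),\Psi(M))=\Hom_\A(\coker f,M)$, naturally in~$M$.
 Thus $\Phi$ exists, and $\Phi(\coker\Psi(f))=\coker f$ for every
morphism $f$ in $\Add(T)$.
\end{proof}

 Put $\E=T^\perp$.
 This subcategory is $n$\+coresolving by~(i) and Lemma~\ref{perp-lem},
and it contains $\Add(T)$ by~(ii).
 The functor $\Hom_\A(T,{-})$ is exact on $\E$, and hence so is
$\Hom_\A(T',{-})$ for every $T'\in\Add(T)$.
 In other words, the objects of $\Add(T)$ are projective in $\E$, and
$\Psi$ is exact on~$\E$.
 For any conventional or absolute symbol, Theorem~\ref{coresolving-thm}
allows us to define
$$
 \boR\Psi\:\D^\st(\A)\simeq\D^\st(\E)\rarrow\D^\st(\B)
$$
by applying $\Psi$ termwise to complexes over~$\E$.
 For $\st=\bb$, $+$, $-$, these functors are the restrictions of
the unbounded one to the full subcategories $\D^\st(\A)\subset\D(\A)$.

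\begin{lem} \label{hom-lem}
 For all $X^\bu\in\D(\A)$ and $i\in\Z$, one has
\begin{align}
 \Hom_{\D(\A)}(T,X^\bu[i])&\cong\Hom_\B(P,H^i\boR\Psi(X^\bu)),
 \label{T-eqn} \\
 \Hom_{\D(\A)}(X^\bu,W[i])&\cong\Hom_\A(H^{-i}(X^\bu),W).
 \label{W-eqn}
\end{align}
\end{lem}

\begin{proof}
 In~\eqref{T-eqn} we may assume that $X^\bu$ is a complex over $\E$ and
compute the left-hand side in $\D(\E)$.
 As $T$ is projective in $\E$, (L2) identifies it with
$H^i\Hom_\A(T,X^\bu)=H^i\Hom_\B(P,\Psi(X^\bu))$, which is
the right-hand side.
 Similarly, \eqref{W-eqn} follows from the injectivity of $W$ and
the dual of~(L2).
\end{proof}

 For $M\in\A$ with a coresolution $E^\bu$, the complex
$\boR\Psi(M)=\Psi(E^\bu)$ sits in the degrees from $0$ to~$n$.
 Its zeroth cohomology is $\Psi(M)$, and by~\eqref{T-eqn} it has no
other cohomology if and only if $M\in\E$.

 The next proposition is the only place where axiom~(iii) enters.

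\begin{prop} \label{minus-prop}
 The functor\/ $\boR\Psi\:\D^-(\A)\rarrow\D^-(\B)$ is an equivalence.
\end{prop}

\begin{proof}
 The composition
$$
 \Hot^-(\Add(T))\rarrow\D^-(\E)\simeq\D^-(\A)
 \overset{\boR\Psi}\rarrow\D^-(\B)
$$
is an equivalence, since $\Add(T)\simeq\B_\proj$ and $\B$ has enough
projective objects.
 So it suffices to show that the first arrow is one.
 It is fully faithful by~(L2), because any morphism from a bounded above
complex of projective objects of $\E$ to an exact complex in $\E$ is
null-homotopic.

 Let $X^\bu$ be a bounded above complex over~$\E$.
 Choose a projective resolution $\Psi(U^\bu)\rarrow\Psi(X^\bu)$ with
$U^\bu\in\Com^-(\Add(T))$.
 By~\eqref{yoneda-eqn}, it comes from a morphism of complexes
$U^\bu\rarrow X^\bu$.
 The cone of this morphism is annihilated by $\boR\Psi$, so it is
acyclic by~\eqref{T-eqn} and~(iii).
 Thus $U^\bu\cong X^\bu$ in $\D^-(\A)$.
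\end{proof}

 We now come to the central step.
 Put $V=\Psi(W)=\boR\Psi(W)$ and
$$
 \F=\{\,Y\in\B\mid\Ext^i_\B(Y,V)=0\text{ for all }i>0\,\}.
$$

\begin{prop} \label{bound-prop}
\textup{(a)} The injective dimension of\/ $V$ in\/ $\B$ is at most~$n$.
\par
\textup{(b)} The functors\/ $\Psi$ and\/ $\Phi$ restrict to mutually
inverse equivalences of exact categories between\/ $\E$ and\/~$\F$.
\end{prop}

\begin{proof}
 Given $Y\in\B$, choose $X^\bu\in\D^-(\A)$ with
$\boR\Psi(X^\bu)\cong Y$.
 By Proposition~\ref{minus-prop} and~\eqref{W-eqn},
\begin{equation} \label{ext-eqn}
 \Hom_{\D(\B)}(Y,V[i])\cong\Hom_\A(H^{-i}(X^\bu),W)
 \qquad\text{for all }i\in\Z.
\end{equation}

 Part~(a): let $i>n$, and let $Z$ be the kernel of
$X^{-i}\rarrow X^{-i+1}$.
 The complex $\boR\Psi(Z)[i]$ sits in the degrees $\le n-i<0$.
 Hence
$$
 \Hom_{\D(\A)}(Z[i],X^\bu)\cong\Hom_{\D(\B)}(\boR\Psi(Z)[i],Y)=0.
$$
 But the inclusion $Z[i]\rarrow X^\bu$ induces an epimorphism
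$Z\rarrow H^{-i}(X^\bu)$.
 So $H^{-i}(X^\bu)=0$, and $\Ext^i_\B(Y,V)=0$ by~\eqref{ext-eqn}.

 Part~(b): the left-hand side of~\eqref{ext-eqn} vanishes for $i<0$, and
$W$ is a cogenerator.
 So $Y\in\F$ if and only if $X^\bu$ is isomorphic to an object
$M\in\A$.
 In this case $\boR\Psi(M)\cong Y$ has cohomology only in degree~$0$, so
$M\in\E$ and $Y\cong\Psi(M)$.
 Conversely, for $M\in\E$ and $Y=\Psi(M)$ we can take $X^\bu=M$.
 Thus $\F$ is the essential image of the exact functor $\Psi|_\E$.

 By Proposition~\ref{minus-prop}, this functor is fully faithful, and
a bounded above complex over $\E$ is acyclic whenever its image under
$\Psi$ is.
 Applied to three-term complexes, this shows that $\Psi|_\E$ reflects
short exact sequences.
 Applied to~\eqref{resolution-eqn} with $M\in\E$, it shows that this
complex is acyclic; so the counit
$\Phi\Psi(M)=\coker(T_1\to T_0)\rarrow M$ is an isomorphism.
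\end{proof}

 The following lemma is needed only for the symbols $\co$ and~$\ctr$.

\begin{lem} \label{closure-lem}
\textup{(a)} The subcategory\/ $\E\subset\A$ is closed under coproducts,
and the subcategory\/ $\F\subset\B$ is closed under products. \par
\textup{(b)} If products are exact in\/ $\A$, then\/ $\E$ is closed
under them.
 If coproducts are exact in\/ $\B$, then\/ $\F$ is closed under them.
\end{lem}

\begin{proof}
 Part~(a): we have just seen that~\eqref{resolution-eqn} is exact for
$M\in\E$.
 A coproduct of such sequences is again an exact resolution by objects
of $\Add(T)\subset\E$, and condition~(c) applies.
 Similarly, applying $\Psi$ to an injective resolution of an object of
$\E$, we see that every $Y\in\F$ has an exact sequence
$0\rarrow Y\rarrow\Psi(J^0)\rarrow\Psi(J^1)\rarrow\dotsb$ with all
$J^k$ injective in~$\A$.
 A product of such sequences has the same form, as $\Psi$ preserves
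products.
 Since $\Psi(J^k)\in\F$ and $\F$ is $n$\+resolving (by
Proposition~\ref{bound-prop}(a) and the dual of Lemma~\ref{perp-lem}),
the dual of~(c) applies.

 Part~(b): when products are exact in $\A$, a product of injective
resolutions is an injective resolution, so $\Ext^i_\A(T,{-})$ preserves
products.
 For the second assertion, use projective resolutions in~$\B$.
\end{proof}

\begin{thm} \label{derived-thm}
 For every conventional or absolute symbol\/~$\st$, the embeddings\/
$\E\subset\A$, \,$\F\subset\B$ and the functor\/ $\Psi$ induce
triangulated equivalences
$$
 \D^\st(\A)\simeq\D^\st(\E)\simeq\D^\st(\F)\simeq\D^\st(\B).
$$
 Their composition is\/ $\boR\Psi$, and its inverse is the functor\/
$\boL\Phi$ obtained by applying\/ $\Phi$ termwise to complexes
over\/~$\F$.
 The same holds for\/ $\st=\co$ if coproducts are exact in\/ $\B$, and
for\/ $\st=\ctr$ if products are exact in\/~$\A$.
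\end{thm}

\begin{proof}
 The subcategory $\E\subset\A$ is $n$\+coresolving, and $\F\subset\B$ is
$n$\+resolving by Proposition~\ref{bound-prop}(a) and the dual of
Lemma~\ref{perp-lem}.
 So the outer equivalences are given by Theorem~\ref{coresolving-thm}
and its dual, whose additional hypotheses for $\co$ and $\ctr$ are
supplied by Lemma~\ref{closure-lem}.
 The middle equivalence and the description of the inverse come from
Proposition~\ref{bound-prop}(b).
\end{proof}

\section{The Tilting-Cotilting Correspondence}
\label{correspondence-secn}

 It remains to translate Theorem~\ref{derived-thm} into the language of
t\+structures, in which the correspondence is stated in~\cite{PS}.

 An object $V$ of a complete, cocomplete abelian category $\B$ with
a projective generator is called (\emph{big}) \emph{$n$\+cotilting} if
it is $n$\+tilting in $\B^\rop$, that is, if
\begin{enumerate}
\item[(i*)] $\Ext^i_\B({-},V)=0$ for $i>n$;
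\item[(ii*)] $\Ext^i_\B(V^I,V)=0$ for $i>0$ and every power $V^I$
of~$V$;
\item[(iii*)] an object $Y^\bu\in\D(\B)$ is zero provided that
$\Hom_{\D(\B)}(Y^\bu,V[i])=0$ for all $i\in\Z$.
\end{enumerate}
 For a conventional symbol~$\st$ and objects $T\in\A$ and $V\in\B$, put
\begin{align*}
 {}^T\D^{\st,\le0}&=\{\,X^\bu\in\D^\st(\A)\mid
 \Hom(T,X^\bu[i])=0\text{ for }i>0\,\}, \\
 {}^T\D^{\st,\ge0}&=\{\,X^\bu\in\D^\st(\A)\mid
 \Hom(T,X^\bu[i])=0\text{ for }i<0\,\}, \\
 {}^V\D^{\st,\le0}&=\{\,Y^\bu\in\D^\st(\B)\mid
 \Hom(Y^\bu,V[i])=0\text{ for }i<0\,\}, \\
 {}^V\D^{\st,\ge0}&=\{\,Y^\bu\in\D^\st(\B)\mid
 \Hom(Y^\bu,V[i])=0\text{ for }i>0\,\}.
\end{align*}

\begin{prop} \label{t-structure-prop}
 In the setting of Section~\ref{derived-secn}, let\/ $\st$ be
a conventional symbol.
 Under the equivalence\/ $\boR\Psi\:\D^\st(\A)\simeq\D^\st(\B)$, \par
\textup{(a)} the pair\/ $({}^T\D^{\st,\le0},{}^T\D^{\st,\ge0})$
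corresponds to the standard t\+structure on\/ $\D^\st(\B)$; \par
\textup{(b)} the pair\/ $({}^V\D^{\st,\le0},{}^V\D^{\st,\ge0})$
corresponds to the standard t\+structure on\/ $\D^\st(\A)$. \par
\noindent In particular, both pairs are t\+structures.
\end{prop}

\begin{proof}
 Part~(a) is formula~\eqref{T-eqn}, as $P$ is a generator of~$\B$.
 Part~(b) is formula~\eqref{W-eqn}, as $V=\boR\Psi(W)$ and $W$ is
a cogenerator of~$\A$.
\end{proof}

 These are the \emph{tilting} and \emph{cotilting t\+structures}.
 The proposition also shows that their hearts do not depend on~$\st$.

\begin{thm} \label{tilting-thm}
 Let $T$ be an $n$\+tilting object and $W$ an injective cogenerator of
a complete, cocomplete abelian category\/~$\A$.
 Then the heart\/ $\sH={}^T\D^{\bb,\le0}\cap{}^T\D^{\bb,\ge0}$ is
a complete, cocomplete abelian category, $T$ is a projective generator
of\/ $\sH$, and $W$ is an $n$\+cotilting object of\/~$\sH$.

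 There are triangulated equivalences\/ $\D^\st(\sH)\simeq\D^\st(\A)$ for
all conventional and absolute symbols, and also for\/ $\st=\co$ (resp.,
$\ctr$) if coproducts (resp., products) are exact in both categories.
 For conventional symbols, they extend the inclusion\/
$\sH\subset\D^\st(\A)$, and take the standard and the cotilting
t\+structures to the tilting and the standard ones, respectively.
\end{thm}

\begin{proof}
 By Proposition~\ref{t-structure-prop}(a), the functor $\boR\Psi$
restricts to an equivalence $\sH\simeq\B$ taking $T$ to $P$ and $W$
to~$V$.
 We use it to identify $\D^\st(\sH)$ with $\D^\st(\B)$, and compose
with the inverse of~$\boR\Psi$.
 In view of Lemma~\ref{B-lem}, Theorem~\ref{derived-thm}, and
Proposition~\ref{t-structure-prop}, the only thing left to check is that
$V$ is $n$\+cotilting in~$\B$.

 Condition~(i*) is Proposition~\ref{bound-prop}(a).
 Condition~(ii*) holds because $W^I\in\E$, so that
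$V^I=\Psi(W^I)\in\F$.
 For~(iii*), write $Y^\bu\cong\boR\Psi(X^\bu)$ by
Theorem~\ref{derived-thm}.
 If $\Hom_{\D(\B)}(Y^\bu,V[i])=0$ for all~$i$, then $X^\bu$ is acyclic
by~\eqref{W-eqn}, and so $Y^\bu=0$.
\end{proof}

\begin{thm} \label{cotilting-thm}
 Let $W$ be an $n$\+cotilting object and $T$ a projective generator of
a complete, cocomplete abelian category\/~$\B$.
 Then\/ $({}^W\D^{\st,\le0},{}^W\D^{\st,\ge0})$ is a t\+structure on\/
$\D^\st(\B)$ for every conventional symbol\/~$\st$.
 Its heart is complete and cocomplete, has $W$ as an injective
cogenerator and $T$ as an $n$\+tilting object, and is derived equivalent
to\/ $\B$ in all the senses listed in Theorem~\ref{tilting-thm}.
\end{thm}

\begin{proof}
 Apply Proposition~\ref{t-structure-prop}(a) and
Theorem~\ref{tilting-thm} to $\B^\rop$.
\end{proof}

 Call two triples $(\A,T,W)$ and $(\A',T',W')$ \emph{equivalent} if some
equivalence of categories $\A\simeq\A'$ takes $T$ to $T'$ and $W$ to
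$W'$, up to isomorphism.

\begin{cor} \label{correspondence-cor}
 Passage to the tilting heart and passage to the cotilting heart are
mutually inverse bijections between the equivalence classes of
\begin{enumerate}
\item[(1)] triples\/ $(\A,T,W)$, where\/ $\A$ is a complete, cocomplete
abelian category, $T$ is an $n$\+tilting object, and $W$ is an injective
cogenerator; and
\item[(2)] triples\/ $(\B,T,W)$, where\/ $\B$ is a complete, cocomplete
abelian category, $T$ is a projective generator, and $W$ is
an $n$\+cotilting object.
\end{enumerate}
\end{cor}

\begin{proof}
 The two maps are defined by Theorems~\ref{tilting-thm}
and~\ref{cotilting-thm}, and they clearly respect equivalence of triples.
 Start from a triple $(\A,T,W)$ as in~(1), with the tilting heart~$\sH$.
 By Theorem~\ref{tilting-thm}, the equivalence
$\D^\bb(\sH)\simeq\D^\bb(\A)$ preserves the objects $T$ and $W$ and
takes the cotilting heart onto~$\A$.
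 So one composition of the two maps is the identity.
 Passing to opposite categories interchanges the two maps, so the other
composition is the identity as well.
\end{proof}

\begin{rem}
 Under the identification $\sH\simeq\B$, the functor
$\Psi=H^0\boR\Psi|_\A$ becomes the zeroth cohomology functor of
the tilting t\+structure, and both $\E$ and $\F$ become $\A\cap\sH$.
 Thus $\Psi$, its left adjoint $\Phi$, and the equivalences $\boR\Psi$
and $\boL\Phi$ are the same as in~\cite[Section~5]{PS}.
 The later sections of~\cite{PS} describe $\B$ as a category of modules
over a monad and, under further assumptions on $\A$, as a category of
contramodules.
 Those are separate results, which we do not reprove; from tilting
theory they require only the equivalence $\B_\proj\simeq\Add(T)$ of
Lemma~\ref{B-lem}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB}
S.~Brenner and M.~C.~R.~Butler.
Generalizations of the Bernstein--Gelfand--Ponomarev reflection functors.
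In: \textit{Representation Theory II}, Lecture Notes in Math.\ 832,
Springer, 1980, 103--169.

\bibitem{CPS}
E.~Cline, B.~Parshall, and L.~Scott.
Derived categories and Morita theory.
\textit{J. Algebra} \textbf{104} (1986), 397--409.

\bibitem{Fio}
L.~Fiorot.
$N$\+quasi-abelian categories vs $N$\+tilting torsion pairs.
arXiv:1602.08253.

\bibitem{FMS}
L.~Fiorot, F.~Mattiello, and M.~Saor\'\i n.
Derived equivalences induced by nonclassical tilting objects.
\textit{Proc. Amer. Math. Soc.} \textbf{145} (2017).
arXiv:1511.06148.

\bibitem{Fr}
P.~Freyd.
Representations in abelian categories.
In: \textit{Proceedings of the Conference on Categorical Algebra
(La Jolla, 1965)}, Springer, 1966, 95--120.

\bibitem{Hap}
D.~Happel.
On the derived category of a finite-dimensional algebra.
\textit{Comment. Math. Helv.} \textbf{62} (1987), 339--389.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
\textit{Categories and Sheaves}.
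Grundlehren der mathematischen Wissenschaften 332, Springer, 2006.

\bibitem{LLS}
M.~Lawson, J.~C.~Letz, and J.~Sauter.
The resolving completion of an exact category.
arXiv:2603.13022.

\bibitem{Miy}
Y.~Miyashita.
Tilting modules of finite projective dimension.
\textit{Math. Z.} \textbf{193} (1986), 113--146.

\bibitem{NSZ}
P.~Nicol\'as, M.~Saor\'\i n, and A.~Zvonareva.
Silting theory in triangulated categories with coproducts.
\textit{J. Pure Appl. Algebra} \textbf{223} (2019).
arXiv:1512.04700.

\bibitem{Pcosh}
L.~Positselski.
Contraherent cosheaves.
arXiv:1209.2995.

\bibitem{Pps}
L.~Positselski.
Pseudo-dualizing complexes and pseudo-derived categories.
\textit{Rend. Semin. Mat. Univ. Padova} \textbf{143} (2020).
arXiv:1703.04266.

\bibitem{PS}
L.~Positselski and J.~\v S\v tov\'\i\v cek.
The tilting-cotilting correspondence.
\textit{Int. Math. Res. Not.} (2021), no.~1.
arXiv:1710.02230.

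\bibitem{PSinfty}
L.~Positselski and J.~\v S\v tov\'\i\v cek.
$\infty$\+tilting theory.
\textit{Pacific J. Math.} \textbf{301} (2019).
arXiv:1711.06169.

\bibitem{PSdg}
L.~Positselski and J.~\v S\v tov\'\i\v cek.
Coderived and contraderived categories of locally presentable abelian
DG-categories.
arXiv:2210.08237.

\bibitem{PV}
C.~Psaroudakis and J.~Vit\'oria.
Realisation functors in tilting theory.
\textit{Math. Z.} \textbf{288} (2018).
arXiv:1511.02677.

\bibitem{Ric}
J.~Rickard.
Morita theory for derived categories.
\textit{J. London Math. Soc.} (2) \textbf{39} (1989), 436--456.

\bibitem{Sau}
J.~Sauter.
Tilting theory in exact categories.
arXiv:2208.06381.

\bibitem{St}
J.~\v S\v tov\'\i\v cek.
Derived equivalences induced by big cotilting modules.
\textit{Adv. Math.} \textbf{263} (2014).
arXiv:1308.1804.

\end{thebibliography}

\end{document}
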